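\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\abs}[1]{\left| #1 \right|}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The exact number of self-expanding evolutions of a double cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rotationally symmetric double cone in $\R^n$ can evolve by mean curvature in more than one way. Helmensdorfer, in his model for touching fluid droplets, proved that above a critical angle there are at least three self-expanding evolutions. He conjectured that precisely two of the symmetric ones are connected.

We prove this conjecture for all $n\geq3$. Together with a symmetry theorem of Chen it shows that a double cone has exactly one, two or three smooth self-expanding evolutions, according as its angle is below, at or above the critical one. We obtain the same count for double cones with two different angles and, among rotationally symmetric solutions, for any two coaxial cones. We also find the Morse indices of the connected solutions and the sharp asymptotics of the critical angle as $n\to\infty$.
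\end{abstract}

\section{Introduction}

Two oppositely charged droplets of fluid form a double cone when they touch. Depending on its angle they then merge or recoil (see \cite{RBBDS}). Helmensdorfer \cite{H} modelled this by mean curvature flow. He showed that the threshold in his model is the least angle at which the cone has a connected, rotationally symmetric, self-expanding evolution. The same cones are the basic example of nonuniqueness for the flow, due to Angenent, Chopp and Ilmanen \cite{ACI}. Our aim is to count their self-expanding evolutions exactly.

Let $n\geq3$ and write $x=(x_1,\hat x)\in\R\times\R^{n-1}$. We put
$$C_\alpha=\{x:\ x_1=\abs{\hat x}\cot\alpha\}\quad(0<\alpha<\pi),\qquad D_\alpha=C_\alpha\cup C_{\pi-\alpha}\quad(0<\alpha<\tfrac\pi2).$$
A \emph{self-expander} is a smooth, properly embedded hypersurface $M\subset\R^n$ such that $\sqrt t\,M$ moves by mean curvature, that is $\mathbf H=x^\perp/2$. It is \emph{asymptotic} to a cone if $\sqrt t\,M$ converges to that cone in $C^2_{loc}(\R^n\setminus\{0\})$, with multiplicity one, as $t\to0$. We call $M$ one-sheeted or two-sheeted according to its number of components. Self-expanders are the critical points of $\mathbf K[M]=\int_Me^{\abs x^2/4}$. Stability and Morse index refer to compactly supported variations of $\mathbf K$, with no symmetry imposed.

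One-sheeted self-expanders asymptotic to $D_\alpha$ were found in \cite{ACI}, where the critical angle in $\R^3$ is computed to be about $66^\circ$. The main theorem of \cite{H} gives at least two of them above the critical angle and at least one at it. It is conjectured there, at the end of section 2, that the asymptotic angle is strictly monotone on either side of a single critical neck radius, so that these bounds are exact for the symmetric solutions. Later Bernstein and Wang obtained existence and nonuniqueness for open sets of cones by degree theory and by a mountain-pass theorem (see \cite{BWdeg} and \cite{BWmp}). Rotational symmetry was proved by Fong and McGrath \cite{FM} for mean convex solutions, in \cite{BWdeg} for stable ones, and by Chen \cite{C} for all smooth self-expanders asymptotic to a double cone. We know of no earlier upper bound for the number of solutions above the critical angle.

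\begin{maintheorem}\label{thm:sym}
For $n\geq3$ there is an angle $\alpha^*_{crit}(n)\in(0,\frac\pi2)$ such that the number of self-expanders asymptotic to $D_\alpha$ is exactly
$$1\ \text{ if }\alpha<\alpha^*_{crit},\qquad 2\ \text{ if }\alpha=\alpha^*_{crit},\qquad 3\ \text{ if }\alpha>\alpha^*_{crit}.$$
One of them is two-sheeted and the others are one-sheeted. All are rotationally symmetric and invariant under $x_1\mapsto-x_1$.

Moreover, let $\alpha(r)$ be the asymptotic angle of the one-sheeted self-expander with these symmetries and neck radius $r>0$. Then $\alpha(r)$ has exactly one critical point. It lies in $(0,\sqrt{n-2})$ and is a nondegenerate minimum with value $\alpha^*_{crit}$.
\end{maintheorem}

The count does not depend on the two cones being congruent. They may even lie in the same half-space.

\begin{maintheorem}\label{thm:gen}
For $n\geq3$ and $0<\alpha<\pi$ there is an angle $\beta_{crit}(\alpha,n)\in(\alpha,\pi)$ with the following property. For $\alpha<\beta<\pi$ the rotationally symmetric self-expanders asymptotic to $C_\alpha\cup C_\beta$ are one two-sheeted solution and
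\begin{itemize}
\item exactly two one-sheeted solutions if $\beta<\beta_{crit}$, of which the one with the thinner neck has Morse index one and the other is stable,
\item exactly one one-sheeted solution, which is stable, if $\beta=\beta_{crit}$,
\item no one-sheeted solution if $\beta>\beta_{crit}$.
\end{itemize}
If $\alpha<\frac\pi2<\beta$, there are no other self-expanders asymptotic to $C_\alpha\cup C_\beta$.
\end{maintheorem}

\begin{maintheorem}\label{thm:angle}
Let $m=n-2$. The numbers $2\cot\alpha^*_{crit}(n)$ and $\cot\alpha-\cot\beta_{crit}(\alpha,n)$, for every $\alpha\in(0,\pi)$, lie strictly between
$$\Bigl(1-\frac2m\Bigr)\frac{2\pi}{3\sqrt3\,m}\qquad\text{and}\qquad\frac{2\pi}{3\sqrt3\,m}.$$
In particular $\alpha^*_{crit}(n)=\frac\pi2-\frac{\pi}{3\sqrt3\,n}+O(n^{-2})$.
\end{maintheorem}

As in \cite{ACI} and \cite{H} we shoot from the neck. We show that at every degenerate solution the solution curve has a fold, and that all folds turn the same way. This is a classical route to exact multiplicity (see \cite{CR} and \cite{KLO}). The direction of a fold is the sign of an integral which is cubic in a Jacobi field. Our main step is to add an exact derivative that makes the integrand positive. No numerical computation is used.

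\section{Rotationally symmetric self-expanders}

Let $m=n-2$. A rotationally symmetric hypersurface is generated by a curve $\gamma$ in the half-plane of $(y,u)=(x_1,\abs{\hat x})$. A prime denotes the derivative by arclength $\tau$. We write $\gamma'=(c,s)=(\cos\theta,\sin\theta)$, $\nu=(-s,c)$ and
$$\varphi=m\log u+\frac{y^2+u^2}4,\quad b=\frac mu+\frac u2,\quad Y=-\frac y2,\quad w=\frac m{u^2},\quad V=w-1.$$
Note that $b\geq\sqrt{2m}$. With $k=\theta'$ the self-expander equation is $k=\nabla\varphi\cdot\nu$. Setting $P=\varphi'$ we have
\begin{gather}
k=bc+Ys,\qquad P=bs-Yc,\label{eq:ode}\\
k'=-wsc-kP,\qquad P'=\tfrac12-ws^2+k^2,\qquad w'=-2ws/u.\label{eq:der}
\end{gather}
For $y_0\in\R$ and $r>0$ let $\gamma(y_0,r)$ be the solution with $(y,u,\theta)=(y_0,r,0)$ at $\tau=0$. We call its parts $\tau\geq0$ and $\tau\leq0$ the right and the left \emph{arm}. The left arm is the mirror image of the right arm of $\gamma(-y_0,r)$. We also need the functions
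$$\Lambda=\sqrt{u^2+2m},\qquad E=\frac1{b\Lambda}=\frac{2u}{\Lambda^3},\qquad E_u=\frac{4(m-u^2)}{\Lambda^5}.$$
The maximum of $E$ is $E_*=E(\sqrt m)=2/(3\sqrt3\,m)$.

We begin with some properties of these curves. Their qualitative shape is known from \cite{ACI}, but we need more precise information.

\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\item\label{p1} On the right arm $0<\theta<\pi$ for $\tau>0$. So this arm is a graph $y=f(u)$, with $f_u=\cot\theta$ and $\theta_u=bf_u-f/2$.

{\small Indeed $\theta'=b>0$ if $\theta=0$, and $\theta'=-b<0$ if $\theta=\pi$.\par}

\item\label{p2} The function $f$ is defined on $[r,\infty)$, and there is a smooth function $a(y_0,r)$ with
\begin{equation}\label{eq:asym}
f=a\Lambda+O(u^{-3}),\qquad f_u=a\Lambda_u+O(u^{-4}),\qquad\theta_u=O(u^{-3}).
\end{equation}
These expansions may be differentiated any number of times in $(y_0,r)$, with the same error terms. The arm is asymptotic to $C_\alpha$, where $\cot\alpha=a$.

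{\small Put $\Phi=f/\Lambda$ and $z=\theta_u$. Then $f_u=z/b+\Lambda_u\Phi$ and
$$\Phi_u=Ez,\qquad z_u=-\bigl(b(1+f_u^2)+w/b\bigr)z-w\Lambda_u\Phi .$$
Start at some $u_1>r$. Since $E$ and $w$ are $O(u^{-2})$, Gronwall's inequality bounds $\abs\Phi+\abs z$. Hence $f$ exists for all $u$. As $b\geq u/2$ we get $z=O(u^{-3})$, and then $\Phi=a+O(u^{-4})$. By induction on the order, a parameter derivative $(\dot\Phi,\dot z)$ satisfies $\dot\Phi_u=E\dot z$ and
$$\dot z_u=-\bigl(b(1+f_u^2)+O(u^{-3})\bigr)\dot z+O(u^{-2})\dot\Phi+O(u^{-2}).$$
The same argument applies to this system. All bounds are locally uniform in $(y_0,r)$.\par}

\item\label{p3} We have $f/\Lambda=y_0/\Lambda(r)+E\theta-\int_r^u\theta E_u$. In particular $a(y_0,r)\to\pm\infty$ as $y_0\to\pm\infty$.

{\small Integrate $\Phi_u=E\theta_u$ by parts.\par}

\item\label{p4} Let $f_\pm,\theta_\pm,a_\pm$ belong to the right arm of $\gamma(\pm y_0,r)$. Put $d=f_++f_-$ and $\Theta=\pi-\theta_+-\theta_-$. Then $d>0$ and $0<\Theta<\pi$ for $u>r$, and $a_++a_->0$. Thus $\gamma(y_0,r)$ is embedded and asymptotic to $C_\alpha\cup C_\beta$, where $\cot\alpha=a_+$, $\cot\beta=-a_-$ and $\alpha<\beta$.

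{\small We have $d(r)=0$, $\Theta(r)=\pi$ and
\begin{equation}\label{eq:pair}
d_u=\frac{\sin\Theta}{\sin\theta_+\sin\theta_-},\qquad\Theta_u=-bd_u+\frac d2 .
\end{equation}
At a first zero of $\Theta$ we would have $d>0$ and $\Theta_u>0$, which is impossible. So $d$ is positive and increasing, and (\ref{eq:asym}) gives $a_++a_->0$.\par}

\item\label{p5} If $y_0\leq0$, then $c>0$ and $Y\geq0$ on the left arm, and $a_->0$. If $y_0<0$, then $\sin\theta_-<\sin\theta_+$ for $u>r$.

{\small For $y_0=0$ use (\ref{p4}). Let $y_0<0$. The difference $\theta_+-\theta_-$ vanishes at $u=r$, and its derivative is $b(\cot\theta_+-\cot\theta_-)+(f_--f_+)/2$. So it is positive as long as $f_->f_+$, and in turn $f_--f_+$ increases. With (\ref{p4}) we get $\theta_-<\theta_+<\pi-\theta_-$ and $a_-\geq a_+$.\par}

\item\label{p6} Let $y_0\leq0$. On the right arm $k>0$ wherever $y\leq0$. If $c$ has a zero there, then $y<0$ on the whole arm, and beyond the zero $c<0$ and $e^\varphi k$ increases.

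{\small Where $c>0$ and $y\leq0$ we have $k\geq bc$. At a first zero of $c$ we have $Y=k\geq0$. Equality would force $\gamma$ to be the $u$-axis, so $y<0$ up to that point. Afterwards $y$ decreases and $(e^\varphi k)'=-e^\varphi wsc>0$ as long as $c<0$. So $\theta$ keeps increasing and $c$ stays negative.\par}
\end{enumerate}

For each $\alpha\in(0,\pi)$ there is exactly one self-expander asymptotic to $C_\alpha$. It is a rotationally symmetric entire graph over $\{x_1=0\}$, and the graphs for different angles are disjoint by the maximum principle (see \cite{EH}, \cite{ACI} and \cite[Proposition 5.1]{BWcpt}).

\begin{lemma}\label{lem:types}
A rotationally symmetric self-expander asymptotic to $C_\alpha\cup C_\beta$, $\alpha<\beta$, is either the union of two of these graphs, or it is generated by a curve $\gamma(y_0,r)$ with $a_+=\cot\alpha$ and $a_-=-\cot\beta$.
\end{lemma}
\begin{proof}
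At a critical point of $u$ off the axis we have $u''=ck=b>0$. So the generating curve has no compact component. It has two ends, and $u\to\infty$ along both. Either there are two components with one end each, and these generate the graphs, or there is one component, which avoids the axis. In the second case $u$ attains a minimum $r>0$, and we apply (\ref{p4}).
\end{proof}

The next lemma describes very thin and very wide necks. For $y_0=0$ it is contained in \cite{H}.

\begin{lemma}\label{lem:limits}
We have $a_++a_-\to0$ as $r\to0$ and as $r\to\infty$, uniformly in $y_0$.
\end{lemma}
\begin{proof}
From (\ref{p3}) we obtain
\begin{equation}\label{eq:gap}
\frac d\Lambda=\pi E(r)-E\Theta+\int_r^u\Theta E_u,\qquad a_++a_-=\pi E(r)+\int_r^\infty\Theta E_u .
\end{equation}
For $r\geq\sqrt m$ this gives $0<a_++a_-<\pi E(r)$, which settles $r\to\infty$.

Since $\sin\theta_+\sin\theta_-\leq\cos^2(\Theta/2)$, equation (\ref{eq:pair}) gives $d_u\geq2\tan(\Theta/2)$. So $S=\sin(\Theta/2)$ satisfies
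\begin{equation}\label{eq:S}
S_u\leq-bS+d/4,\qquad S(r)=1,\qquad\Theta\leq\pi S .
\end{equation}
Let $r\leq u\leq\sqrt m$ and $Z=r+\int_r^u\Theta$, and let $K$ denote constants depending only on $m$. By (\ref{eq:gap}) we have $d\leq KZ$. As $b\geq1/u$, (\ref{eq:S}) gives $S\leq r/u+\frac14\int_r^ud$. Hence $Z_u\leq\pi r/u+KZ$, and so $Z(\sqrt m)\leq Kr(1+\abs{\log r})$. Finally $a_++a_-\leq KZ(\sqrt m)$ by (\ref{eq:gap}).
\end{proof}

Now we linearize. A normal graph $\gamma+\Psi\nu$ solves the self-expander equation if and only if
$$k+\Bigl(\arctan\frac{\Psi'}{1-k\Psi}\Bigr)'=\nabla\varphi(\gamma+\Psi\nu)\cdot\bigl((1-k\Psi)\nu-\Psi'\gamma'\bigr).$$
Up to terms of third order in $\Psi$ this reads
\begin{equation}\label{eq:expand}
L\Psi=-(k\Psi\Psi')'+wsc\,\Psi\Psi'+\Bigl(\frac{wc^3}u-k\bigl(\tfrac12-wc^2\bigr)\Bigr)\Psi^2,
\end{equation}
where $L\Psi=\Psi''+P\Psi'+(k^2+wc^2-\frac12)\Psi$. A \emph{Jacobi field} is a solution of $L\psi=0$. Varying $r$ and $y_0$ gives the Jacobi fields with initial data $(1,0)$ and $(0,-b)$. So every Jacobi field is the normal velocity of a family of curves $\gamma(y_0,r)$. If a dot denotes the derivative along that family, then $\psi=-s\dot f_+$ on the right arm. We say that $\psi$ \emph{decays} on the right if $\dot a_+=0$, and on the left if $\dot a_-=0$.

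\begin{lemma}\label{lem:zero}
A nontrivial Jacobi field has at most one zero on $[0,\infty)$, and none if it decays on the right. Moreover $\partial a/\partial y_0>0$.
\end{lemma}
\begin{proof}
By (\ref{eq:der}) we have $Ls=-s/2$. So $\omega=e^\varphi(s\psi'-s'\psi)$ satisfies $\omega'=e^\varphi s\psi/2$. Suppose that $\omega(\tau_0)\geq0$ for some $\tau_0\geq0$, and that $\psi>0$ just after $\tau_0$. Then $\psi/s=-\dot f_+$ is positive and increasing on $(\tau_0,\infty)$, so $\dot a_+<0$ by (\ref{eq:asym}). At any zero of $\psi$ this applies to $\psi$ or to $-\psi$. In particular it applies to the field obtained by decreasing $y_0$.
\end{proof}

Where a Jacobi field $\psi$ is positive we put
$$J=e^\varphi\psi,\qquad\xi=-J'/J,\qquad\sigma=\xi s,\qquad B=b+\sigma,\qquad\eta=Y-\xi c .$$
The equation $L\psi=0$ becomes $J''-PJ'+VJ=0$. Together with (\ref{eq:ode}) and (\ref{eq:der}) this gives
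\begin{gather}
\xi'=\xi^2+P\xi+V,\qquad\eta'=\xi\eta-c\bigl(w-\tfrac12\bigr),\qquad(\xi\psi)'=V\psi,\label{eq:ric}\\
k=Bc+\eta s,\qquad P+\xi=Bs-\eta c .\label{eq:alg}
\end{gather}
On each arm, as a function of $u$,
\begin{equation}\label{eq:sigma}
\sigma_u=V+\sigma B/s^2 .
\end{equation}
Under the reflection $y\mapsto-y$, $\tau\mapsto-\tau$ the functions $\xi$ and $s$ change sign, while $\sigma$ and $B$ are unchanged. Let $\sigma_*$ be the positive root of $\sigma_*(\sqrt{2m}+\sigma_*)=1$. Then
\begin{equation}\label{eq:star}
\sigma_*(1+\sigma_*^2)\leq\sigma_*\bigl(1+\sigma_*/\sqrt{2m}\bigr)=1/\sqrt{2m}.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\psi$ decay on the right and let $\psi(0)>0$. Then $B>0$ and $\sigma<\sigma_*$ on the right arm. Where $u\geq\sqrt m$ and $\tau>0$ we have $0<\sigma\leq2/u$. As $\tau\to\infty$, the function $J$ is bounded, $\xi\to0$ and $\psi=O(e^{-u^2/4})$.
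\end{lemma}
\begin{proof}
The proof of lemma \ref{lem:zero} shows that $\omega<0$. Since $\omega=-JB$ we get $B>0$. By (\ref{eq:asym}) we have $\xi\psi=-\psi'-P\psi\to0$. So by (\ref{eq:ric}) the function $X=\psi/s$ satisfies $\sigma X=-\int_u^\infty VX$. Hence $\sigma>0$ for $u\geq\sqrt m$, and there $X_u/X=-B/s^2\leq-u/2$. This gives the decay of $\psi$ and, as $V>-1$, the bound $\sigma\leq2/u$. Since $s$ has a positive limit, $\xi\to0$. Since $\xi>0$ eventually, $J$ is bounded. If $\sigma\geq\sigma_*$ somewhere, then by (\ref{eq:sigma}) it would increase from there on, which is impossible.
\end{proof}

\section{Degenerate self-expanders}

We call $\gamma(y_0,r)$ \emph{degenerate} if it carries a nontrivial Jacobi field $\psi$ that decays on both sides. By lemma \ref{lem:zero} we may take $\psi>0$ on $\R$, and lemma \ref{lem:decay} applies to both arms. Throughout this section we fix such a curve and such a field, and put
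$$\rho=e^{-2\varphi}J^3,\qquad W=2kV+\frac{2wc}u,\qquad I=\int_\R\rho W\,d\tau .$$
For a function $G$ of $\tau$ we define
\begin{equation}\label{eq:D}
\D G=W+G'-(3\xi+2P)G,\qquad\text{so that}\qquad\rho\,\D G=\rho W+(\rho G)'.
\end{equation}
Note that $\rho=O(e^{-2\varphi})$. So $\rho G\to0$ at an end whenever $G$ grows at most polynomially there.

\begin{lemma}\label{lem:second}
There are constants $\kappa_\pm>0$ such that every smooth family of curves $\gamma(y_0,r)$ through the given one, with normal velocity $\psi$, satisfies
$$\kappa_+\ddot a_++\kappa_-\ddot a_-=-I .$$
\end{lemma}
\begin{proof}
On compact sets write the family as normal graphs $\Psi=\epsilon\psi+\frac12\epsilon^2\chi+O(\epsilon^3)$. From (\ref{eq:expand}) we get
\begin{equation}\label{eq:chi}
L\chi=\psi^2\,\D G_0,\qquad G_0=k(\xi+2P)+wsc
\end{equation}
(see the appendix). So $\Omega=e^\varphi(\psi\chi'-\psi'\chi)=J(\chi'+(P+\xi)\chi)$ satisfies $\Omega'=\rho\,\D G_0$, and $\Omega(\infty)-\Omega(-\infty)=I$.

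On the right arm we differentiate $y-\Psi s=f(\epsilon,u+\Psi c)$ twice in $\epsilon$ and find
$$-\chi/s=\ddot f+2\dot f_u\psi c+f_{uu}\psi^2c^2 .$$
By lemma \ref{lem:decay} the last two terms and their derivatives decay faster than any power of $u$. Since $J$ is bounded and $P+\xi=O(u)$, (\ref{eq:asym}) gives
$$\Omega=-\ddot a_+\,J\bigl((s\Lambda)'+(P+\xi)s\Lambda\bigr)+o(1).$$
The same formula, with $\dot a_+$ in place of $\ddot a_+$, holds for the Wronskian of $\psi$ with a Jacobi field that does not decay on the right. Such a field exists by lemma \ref{lem:zero}, and its Wronskian is a nonzero constant. Therefore $J((s\Lambda)'+(P+\xi)s\Lambda)$ has a nonzero limit $\kappa_+$. It is positive, because $(s\Lambda)'$ is bounded and $P\to\infty$. Thus $\Omega(\infty)=-\kappa_+\ddot a_+$. Reflection reverses the sign of a Wronskian, so $\Omega(-\infty)=\kappa_-\ddot a_-$.
\end{proof}

We want to show that $I>0$. Reflection does not change $I$, so from now on we assume $y_0\leq0$. First we locate the maximum of $J$ and derive bounds between this point and the neck.

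\begin{lemma}\label{lem:middle}
We have $r<\sqrt m$. There is $\tau_1\leq0$ such that $\xi<0$ for $\tau<\tau_1$ and $\xi>0$ for $\tau>\tau_1$. If $y_0=0$, then $\tau_1=0$. On $[\tau_1,0]$ we have
$$u<\sqrt m,\qquad-\sigma_*<\sigma\leq0,\qquad\xi'>0,\qquad\eta\geq-1 .$$
\end{lemma}
\begin{proof}
The function $\xi\psi$ tends to $0$ at both ends and has derivative $V\psi$. So $V$ is positive somewhere, which means $r<\sqrt m$. Then $V$ has the signs $-,+,-$ along the curve. Hence $\xi$ has exactly one zero $\tau_1$, it changes sign there as stated, and $V(\tau_1)>0$.

If $y_0=0$, then $\psi$ is even, since a field decaying on the right is unique up to a factor. So $\tau_1=0$. Let $y_0<0$ and suppose $\tau_1>0$. Write $\sigma_\pm(u)$ for the values of $\sigma$ on the two arms. Then $\sigma_->0$ for all $u>r$, while $\sigma_+<0$ for $u$ close to $r$. By (\ref{eq:sigma}) and (\ref{p5}),
$$(\sigma_+-\sigma_-)_u<(\sigma_+-\sigma_-)\,\frac{(b+\sigma_+)+\sigma_-}{\sin^2\theta_+}.$$
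The last factor is positive. So $\sigma_+-\sigma_-$ stays negative and decreases, although $\sigma_\pm\to0$. This contradiction shows $\tau_1\leq0$, and then $u<\sqrt m$ on $[\tau_1,0]$.

On $[\tau_1,0]$ we have $\sigma\leq0$ and $B>0$, hence $\sigma_u\leq V$. On the right arm $\sigma\geq0$, hence $\sigma_u\geq V$. As $\sigma$ vanishes at $\tau_1$ and at $0$, it follows that on $[\tau_1,0]$
$$-\sigma\leq\int_r^{\sqrt m}V\,du\leq\sigma_+(\sqrt m)<\sigma_* .$$
In particular $\sigma+2/u>0$ there.

We have $\xi'(\tau_1)=V>0$. At a first zero of $\xi'$ in $(\tau_1,0]$ we would get
$$\xi''=P'\xi+w'=\bigl(\tfrac12+k^2\bigr)\xi-ws(\sigma+2/u)>0,$$
which is impossible. So $\xi'>0$ on $[\tau_1,0]$.

By (\ref{eq:ric}) we have $\eta'<0$ wherever $\eta\leq0$ on $[\tau_1,0]$. So it remains to exclude $\eta(0)<-1$. In that case $\xi(0)=Y-\eta>1$. Follow the right arm as long as $\xi>1$ and $\eta<-1$. Then $c>0$, because $\eta=Y>0$ at a first zero of $c$. By (\ref{eq:ric}), (\ref{eq:alg}) and $B>1$ we get $\eta'<0$ and $\xi'>\xi(s+c)-1>0$. So both inequalities persist for all $\tau>0$, contradicting $\xi\to0$.
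\end{proof}

By (\ref{eq:D}) it is now enough to find a function $G$ with $\D G>0$ that behaves well at the ends. We build it from
\begin{align*}
G_1&=-k\xi-\frac sc\,\xi', & G_2&=G_1+\frac{\sigma\eta}{c^2},\\
G_3&=-k\xi-\frac{P+\xi}k\,\xi', & G_4&=G_3-\frac{w\sigma\eta}{k^2}.
\end{align*}
By (\ref{eq:alg}) we have $G_3-G_1=\eta\xi'/(ck)$. So all four functions agree where $\eta=0$. Put $p=2(k-wuc)=uc+2Ys$. The following identities are verified in the appendix.
\begin{align}
\D G_1&=\frac{\eta G_1}c-\frac\sigma{2c}+\frac wc\Bigl(\frac2u+\sigma\Bigr),\label{eq:D1}\\
\D G_2&=\frac{2w}{uc}+\frac{2\sigma\eta^2}{c^3},\label{eq:D2}\\
k\,\D G_3&=\frac V2+wB\Bigl(\frac2u+\frac{\xi\eta-cV}k\Bigr),\label{eq:D3}\\
k\,\D G_4&=w^2+\frac{5w-1}2+w\sigma\Bigl(\frac2u+\frac{2\xi\eta}k+\frac{s\eta p}{uk^2}+\frac{c(w-\frac12)}k\Bigr).\label{eq:D4}
\end{align}
Let $\mu=\frac12\max(1-w,0)$. Where $w<1$ we also have, for any $G$,
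\begin{equation}\label{eq:D5}
k\,\D\Bigl(G-\frac{\mu\xi}k\Bigr)=k\,\D G+2\mu\xi^2+2\mu^2-\frac{w\sigma}u-\frac{\mu w\sigma c}k .
\end{equation}

\begin{lemma}\label{lem:positive}
$I>0$.
\end{lemma}
\begin{proof}
If $y_0=0$, then $c>0$ and $\sigma\geq0$ on the whole curve, and $a_\pm>0$. So $G_2$ grows at most polynomially, and (\ref{eq:D2}) gives $I=\int\rho\,\D G_2>0$. This is the only case needed for theorem \ref{thm:sym}.

Let $y_0<0$. We define $G$ piecewise and show that $\D G>0$ on each piece.

\emph{The parts $\{\tau<\tau_1\}$ and $\{\tau>0,\ y>0\}$.} Put $G=G_2$. Here $\sigma>0$, and $c>0$ by (\ref{p5}) and (\ref{p6}). So $\D G>0$ by (\ref{eq:D2}).

\emph{The part $\{\tau_1<\tau<0\}$.} Here $c$, $Y$, $V$, $B$, $\xi$ and $\xi'$ are positive, and $s<0$. Put
$$G=\begin{cases}G_2&\text{if }\eta\leq0,\\ G_1&\text{if }\eta\geq0\text{ and }G_1\geq0,\\ \min(0,G_3)&\text{if }\eta\geq0\text{ and }G_1\leq0.\end{cases}$$
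In the last case $k\xi\geq-s\xi'/c>0$. So $k>0$ and $G_3\geq G_1$ there. It follows that $G$ is well defined and locally Lipschitz.

If $\eta\leq0$, then $\abs\eta\leq1$ by lemma \ref{lem:middle}, and $\abs\eta\leq\xi c$ because $Y>0$. Hence $\eta^2/c^2=\eta^2+\eta^2s^2/c^2\leq1+\sigma^2$. By (\ref{eq:star}) we get $\abs\sigma\eta^2/c^2\leq1/\sqrt{2m}<m/u^3=w/u$. So $\D G_2>0$.

If $\eta\geq0$ and $G_1\geq0$, then $\D G_1>0$ by (\ref{eq:D1}), since $-2/u<\sigma<0$.

In the last case either $G=0$ or $G=G_3\leq0$. For $G=0$ we have $\D G=W>0$. Otherwise we use (\ref{eq:ric}) and (\ref{eq:alg}) to write
$$0\leq-kG_3=\xi(B^2+\eta^2)+(Bs-\eta c)V .$$
Multiplying by $\eta$ we obtain $(\xi\eta-cV)(B^2+\eta^2)\geq-VBk$. So (\ref{eq:D3}) gives
$$k\,\D G_3\geq\frac V2+\frac{2wB}u-wV=\frac V2+w\Bigl(w+2+\frac{2\sigma}u\Bigr)>0,$$
because $\abs\sigma<1$ and $1/u\leq\sqrt w$.

\emph{The part $\{\tau>0,\ y<0\}$.} Here $k$, $Y$, $\xi$ and $s$ are positive, and $\sigma<\sigma_*$. Put
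$$G=\begin{cases}G_4-\mu\xi/k&\text{if }\eta\geq0,\\ G_2-\mu\xi/k&\text{if }\eta\leq0.\end{cases}$$
Since $\eta\leq0$ implies $c>0$, this is again locally Lipschitz. We have $c/k\leq1/b$ and $\sigma/b<\frac12$. So the last term of (\ref{eq:D5}) is at least $-w/4$.

If $\eta\leq0$, then $k\,\D G_2\geq2wk/(uc)\geq2wb/u=2w^2+w$. This suffices for $w\geq1$. For $w<1$ we have $u>1$, and (\ref{eq:D5}) gives $k\,\D G\geq w(1-1/\sqrt2-1/4)>0$.

If $\eta\geq0$, we claim that the large bracket in (\ref{eq:D4}) is at least $1/u$. For $c\geq0$ we have $p>0$ and $c(w-\frac12)/k\geq-1/(2b)\geq-1/u$. For $c<0$ we have $p>2k$ and $s\eta\geq sY=k+b\abs c$, so that
$$\frac{s\eta p}{uk^2}\geq\frac{2b\abs c}{uk}=\frac{(2w+1)\abs c}k\geq-\frac{c(w-\frac12)}k .$$
This proves the claim. For $w\geq1$ it gives $\D G>0$ at once. For $w<1$ we get from (\ref{eq:D5})
$$k\,\D G\geq w^2+\frac{5w-1}2+\frac{(1-w)^2}2-\frac w4=\frac{3w^2}2+\frac{5w}4>0 .$$

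\emph{The junctions.} We show that $G$ can only jump upwards. If $\tau_1<0$, then at $\tau_1$ we have $\eta=Y>0$ and $G_1=G_2>0$, so $G$ is continuous. At $\tau=0$ we have $\mu=0$ and
$$G_1=G_2=-b\xi,\qquad G_3=G_4=-b\xi+\eta\xi'/b,\qquad\xi'>0 .$$
If $\eta(0)\leq0$, then $G$ is continuous there. If $\eta(0)>0$, the right limit is $G_3(0)$ and the left limit is at most $G_3(0)$. If the right arm crosses $y=0$, then $\eta=-\xi c<0$ at that point, and $G$ jumps by $\mu\xi/k\geq0$.

\emph{The ends.} At the left end $c$ has a positive limit, since $a_->0$. So $\rho G\to0$ there. We claim that $\limsup\rho G\leq0$ at the right end. If $a_+>0$ we argue as on the left. If $a_+<0$, then eventually $c<0$ and $\eta>0$. So $G\leq-(P+\xi)\xi'/k$, and $1/k=O(e^\varphi)$ by (\ref{p6}). This proves the claim in that case.

If $a_+=0$, then $y\to0$, and by (\ref{p6}) we have $c>0$ and $y<0$ on the whole arm. Now $J\eta\to0$, and $(J\eta)'=Jc(\frac12-w)$ is eventually positive. So eventually $\eta<0$, and therefore $G\leq-s\xi'/c$ and $Y<\xi c$. The last inequality gives $c'/c=-bs-Ys^2/c\geq-b-\xi$. Since $P/b\to1$, the function $e^{-2\varphi}/c$ decays faster than any power of $u$. The claim follows.

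Finally we integrate (\ref{eq:D}) over $[-T,T]$. As the jumps are nonnegative,
$$\int_{-T}^T\rho W\geq\int_{-T}^T\rho\,\D G-(\rho G)(T)+(\rho G)(-T).$$
We have $\D G>0$ almost everywhere, so letting $T\to\infty$ gives $I>0$.
\end{proof}

\section{Counting self-expanders}

We use the following theorem of Chen \cite[Corollary 1.2]{C}: if $\alpha<\frac\pi2<\beta$, then every smooth self-expander asymptotic to $C_\alpha\cup C_\beta$ is rotationally symmetric about the $x_1$-axis. By this and lemma \ref{lem:types} it remains to count the curves $\gamma(y_0,r)$ with prescribed $a_\pm$.

\begin{proof}[Proof of theorem \ref{thm:sym}]
We need $a(y_0,r)=a(-y_0,r)=\cot\alpha$. By lemma \ref{lem:zero} this forces $y_0=0$, which is the reflection symmetry. The function $a(0,r)=\cot\alpha(r)$ is positive by (\ref{p4}). By lemma \ref{lem:limits} it tends to $0$ as $r\to0$ and as $r\to\infty$.

At a critical point of this function the curve is degenerate, and the family $r\mapsto\gamma(0,r)$ has normal velocity $\psi$ with $\psi(0)=1$. Lemmas \ref{lem:second} and \ref{lem:positive} give $a_{rr}<0$, and lemma \ref{lem:middle} gives $r<\sqrt m$. So every critical point is a nondegenerate maximum, and hence there is exactly one. With $\alpha^*_{crit}=\min\alpha(r)$, the equation $\alpha(r)=\alpha$ has no, one or two solutions according as $\alpha$ is less than, equal to or greater than $\alpha^*_{crit}$.
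\end{proof}

\begin{proof}[Proof of theorem \ref{thm:gen}]
Fix $\alpha$. By (\ref{p3}) and lemma \ref{lem:zero} there is a unique smooth function $y_\alpha(r)$ with $a(y_\alpha(r),r)=\cot\alpha$. Let $F(r)=a_++a_-$ along the family $r\mapsto\gamma(y_\alpha(r),r)$. The one-sheeted solutions correspond to the roots of
$$F(r)=\cot\alpha-\cot\beta .$$
The function $F$ is positive and tends to $0$ as $r\to0$ and as $r\to\infty$. The normal velocity $\psi$ of the family decays on the right, and $\psi(0)=1$. If $F_r=0$, it also decays on the left, and lemmas \ref{lem:second} and \ref{lem:positive} give $F_{rr}=-I/\kappa_-<0$. So $F$ has exactly one critical point $r_*$. Defining $\beta_{crit}$ by $\cot\alpha-\cot\beta_{crit}=F(r_*)$ we obtain the stated count.

To find the index we decompose a normal variation into spherical harmonics on $S^m$. A component $\zeta(\tau)$ with eigenvalue $\lambda$ contributes to the second variation of $\mathbf K$ a positive multiple of
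$$\int e^\varphi\zeta\Bigl(\frac\lambda{u^2}\zeta-L\zeta\Bigr)d\tau=\int e^{-\varphi}\Bigl(\bigl((e^\varphi\zeta)'\bigr)^2+\Bigl(\frac\lambda{u^2}-V\Bigr)(e^\varphi\zeta)^2\Bigr)d\tau .$$
If $\lambda\neq0$, then $\lambda\geq m$ and this is positive. So only $\lambda=0$ matters.

By lemma \ref{lem:zero} the field $\psi$ is positive on the right arm and has at most one zero on the left arm. If $F_r=0$ it has no zero. If $F_r\neq0$, its sign near the left end is that of $-F_r$, by (\ref{eq:asym}). So for $r\geq r_*$ we have a positive Jacobi field, and the solution is stable.

For $r<r_*$ the field has a zero $\tau_0$. Let $\zeta=\psi$ on $[\tau_0,\infty)$ and $\zeta=0$ elsewhere. By lemma \ref{lem:decay} this function is a limit of test functions in the weighted $H^1$ norm, and the quadratic form vanishes on it. It has a corner, so it is not a weak solution of $L\zeta=0$. Hence the form takes negative values. On the other hand $\abs s$ is a positive supersolution on each open arm. So the form is nonnegative on functions vanishing at $\tau=0$, and the index is exactly one.
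\end{proof}

\subsection{Estimating the critical angle}

\begin{proof}[Proof of theorem \ref{thm:angle}]
Each of the numbers in question is the maximum of $a_++a_-$ along a family in which $r$ takes all positive values. We have $0<\Theta<\pi$, and $E_u$ has the sign of $\sqrt m-u$. So (\ref{eq:gap}) gives $a_++a_-<\pi E_*$ and $d\leq\pi E_*\Lambda$. The first inequality is the upper bound.

For the lower bound take $r=\sqrt m$. Since $\Lambda\leq2b$, (\ref{eq:S}) gives $S_u\leq-b(S-\pi E_*/2)$. Hence
$$\Theta\leq\pi\Bigl(\frac{\pi E_*}2+e^{-\sqrt{2m}\,(u-\sqrt m)}\Bigr).$$
For $u\geq\sqrt m$ we have $\abs{E_u}\leq8(u-\sqrt m)/(9m^2)$, and $\int_{\sqrt m}^\infty\abs{E_u}=E_*$. So by (\ref{eq:gap}), for every $y_0$,
$$a_++a_-\geq\pi E_*-\pi\Bigl(\frac{\pi E_*^2}2+\frac4{9m^3}\Bigr)=\pi E_*\Bigl(1-\frac\pi{3\sqrt3\,m}-\frac2{\sqrt3\,m^2}\Bigr).$$
The right-hand side exceeds $\pi E_*(1-2/m)$.
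\end{proof}

\subsection{Conclusions}

The one-sheeted self-expanders asymptotic to the cones $D_\alpha$ form a single curve with a single fold, where a stable branch meets a branch of index one. By \cite{H}, for $n=3$ the angle at this fold is the threshold between repulsion and coalescence in the droplet model. Theorem \ref{thm:gen} shows that the self-expanders behave in the same way when the two cones have different angles.

Two questions are not settled here. If both cones lie in one closed half-space $\{\pm x_1\geq0\}$, Chen's theorem does not apply, and our count covers only the rotationally symmetric solutions. Also, we count only smooth self-similar evolutions. Self-expanders with triple junctions and flows that are not self-similar do exist for suitable double cones (see \cite{C2}).

\appendix
\section{The identities for $\D$}

All computations use only (\ref{eq:ode}), (\ref{eq:der}), (\ref{eq:ric}), (\ref{eq:alg}) and the relations $ck+sP=b$, $sk-cP=Y$.

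For (\ref{eq:chi}) put $\ell=P+\xi=-\psi'/\psi$, so that $\ell'=\ell^2-P\ell+k^2+wc^2-\frac12$. By (\ref{eq:expand}),
$$L\chi/\psi^2=2(k\ell)'-4k\ell^2-2wsc\,\ell+2wc^3/u-k(1-2wc^2).$$
On the other hand $G_0=k\ell-k'$, $3\xi+2P=3\ell-P$ and
$$k''+Pk'=2ws^2c/u-k\bigl(wc^2-2ws^2+\tfrac12+k^2\bigr).$$
Hence $L\chi/\psi^2$ and $\D G_0$ are both equal to
$$-2k\ell^2+4k'\ell+2k^3-2k(1-2wc^2)+2wc^3/u .$$

The other identities follow from two general rules. For a function $h$ put $\delta=hk-P-\xi$ and $\varepsilon=h'-k(1+h^2)$. Using $\xi''=(2\xi+P)\xi'+P'\xi+w'$ and $V=\xi'-\xi^2-P\xi$ we find
\begin{align}
\D(-k\xi-h\xi')&=\xi'\bigl(k-h'+h(P+\xi)\bigr)+\xi\bigl(k\xi-k'-hP'\bigr)+\frac{2w(c+hs)}u\nonumber\\
&=-\delta(k\xi+h\xi')-\frac{h\xi}2-\varepsilon\xi'+w(c+hs)\Bigl(\frac2u+\sigma\Bigr).\label{eq:A}
\end{align}
For a function $g$ we have
\begin{equation}\label{eq:B}
\D(G-g\xi)-\D G=-g'\xi+g(2\xi^2+P\xi-V).
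\end{equation}

For $h=s/c$ we have $\delta=\eta/c$ and $\varepsilon=0$, and (\ref{eq:A}) is (\ref{eq:D1}). Written out, it reads
$$\D G_1=-\frac{k\xi\eta}c-\frac{s\eta}{c^2}(\xi^2+P\xi+V)+\frac{\sigma(w-\frac12)}c+\frac{2w}{uc}.$$
For $g=-s\eta/c^2$ the right-hand side of (\ref{eq:B}) is
$$\frac{k\xi\eta(1+s^2)}{c^3}-\frac{s\eta}{c^2}(\xi^2+P\xi-V)-\frac{\sigma(w-\frac12)}c .$$
Adding these and using $sk-c(P+\xi)=\eta$ gives (\ref{eq:D2}).

For $h=(P+\xi)/k$ we have $\delta=0$, $c+hs=B/k$ and $k\varepsilon=wcB/k-\frac12$. So (\ref{eq:A}) gives
$$k\,\D G_3=\frac V2+wB\Bigl(\frac2u+\sigma-\frac{c\xi'}k\Bigr).$$
This is (\ref{eq:D3}), because $k\sigma-c\xi'=\xi\eta-cV$.

For $g=ws\eta/k^2$ the right-hand side of (\ref{eq:B}), multiplied by $k^2$, is
$$w\xi\eta\Bigl(\sigma-b+\frac{s^2p}{uk}\Bigr)+w\sigma c\bigl(w-\tfrac12\bigr)-ws\eta V .$$
We add $k^2\D G_3$ and use $Bc+\eta s=k$ and $2wB/u=2w^2+w+2w\sigma/u$. The result is (\ref{eq:D4}).

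Finally (\ref{eq:D5}) is (\ref{eq:B}) for $g=\mu/k$, since $\mu'=ws/u$ and $V=-2\mu$ where $w<1$.

\end{document}
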